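\documentclass[prl,twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Pair lifetimes and destruction rates in defect turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the destruction rate of topological defects in a lattice model where they diffuse, interact, and are created and annihilated in pairs. For a broad class of interactions, the rate with $N$ pairs present is $N/\tau(\ell)$ to within factors independent of $N$ and of system size. Here $\tau(\ell)$ is the mean lifetime of a single pair confined to the mean spacing $\ell$. A linear law arises precisely when this lifetime stays bounded, a logarithmic interaction of strength $\Gamma<2$ gives the order $2-\Gamma/2$, and weak confinement gives a mixed linear and quadratic law. We also show that self-annihilation alone does not make the rate linear, and that independent short-lived and long-lived populations created at constant rates do not add up to the mixed law.
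\end{abstract}

\pacs{47.54.-r, 05.40.-a, 05.45.Jn, 82.20.-w}
\maketitle

Driven patterns in fluids, chemical reactions and excitable media often break down into states in which topological defects are continually born and destroyed \cite{CH}. The equations behind these states have little in common, but defects can be counted in all of them. The creation rate $C(N)$ and the destruction rate $D(N)$, as functions of the number $N$ of defect pairs, have therefore become a standard description of defect turbulence. It is less clear what the form of $D(N)$ reveals about the defects themselves.

The reference point is the mass action law of Gil {\it et al.} \cite{Gil}, in which $C$ is constant, $D\propto N^2$, and $N$ has a squared Poisson distribution. Daniels and Bodenschatz \cite{DB} added the flux through the boundary. Mixed laws, $D=aN+bN^2$, were then found for rotating hexagons \cite{YR} and for the complex Ginzburg-Landau equation with noise \cite{Wang}. In hexaroll chaos, Brunner {\it et al.} \cite{Brunner} separated the dislocations into penta-hepta defects (PHDs), which are destroyed at a quadratic rate, and short-lived same-mode complexes (SMCs), which are destroyed at a linear rate. They proposed that the mixed laws split in the same way, and that defects which mostly annihilate with their birth partner follow a linear law. Later work traced deviations in a surface reaction to short-range correlations \cite{Beta}. In cardiac models, power laws with exponents 1.88 and 1.64 were found, and were reproduced by simulating diffusing particles that attract \cite{Tyree}. In these studies the law is either measured or follows from a postulated list of reactions. We know of no derivation that starts from the interaction between defects and says which law will appear.

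Here we give such a derivation for a spatially extended model in which no complexes are put in by hand. The destruction rate per pair turns out to be set by one two-body quantity, the mean lifetime of a pair confined to the mean spacing. The quadratic, linear, fractional and mixed laws are all cases of this result. It supplies a necessary and sufficient condition for the linear law, and it shows that both proposals of Ref.~\onlinecite{Brunner} need to be amended.

We place $N$ positive and $N$ negative defects, with charges $q_i=\pm1$ and positions ${\bf x}_i$, on an $L\times L$ square of the unit lattice with $M=L^2$ sites. A site may hold any number of defects. In units of the noise strength the energy is
\begin{equation}
U=-\sum_{i<j}q_iq_j\,G({\bf x}_i-{\bf x}_j),\qquad G(0)=0 .
\end{equation}
Each defect hops to each adjacent site of the square at rate $he^{-\Delta U/2}$, where $\Delta U$ is the change in energy. A pair is created on each site at rate $c$, so that $C=cM$. Each opposite pair sharing a site annihilates at rate $k$. As in experiments, $D(N)$ is the number of annihilations per unit of time spent with $N$ pairs, in the stationary state.

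We allow any interaction that is a sum of finite-range parts,
\begin{subequations}
\label{class}
\begin{align}
G({\bf r})&=\int_0^\infty[1-K({\bf r}/s)]\,\nu(ds),\label{scales}\\
G({\bf r})&\le V(A|{\bf r}|)+B .\label{regular}
\end{align}
\end{subequations}
Here $K$ is a continuous positive-definite function with $0\le K\le1=K(0)$ that vanishes outside the unit disk, $\nu$ is a positive measure, and $V(\rho)=\nu((0,\rho])$ is finite. Condition (\ref{regular}), with constants $A\ge1$ and $B\ge0$, says that the energy of a pair comes mainly from scales not much larger than its size. We write $X\lesssim Y$ if $X/Y$ is bounded by a constant that depends only on $A$ and $B$, and $X\asymp Y$ if also $Y\lesssim X$. The symbol $\sim$ means that the ratio tends to one.

Three examples will be used. A point mass $E$ at $s=1$ gives a binding energy, $G=E$ for ${\bf r}\ne0$, with $A=1$ and $B=0$. Next, let $K(u)$ be the fractional overlap of two disks of unit diameter at distance $u$. Then $1-K(u)\le4u/\pi$, and $g=\int_0^1[1-K(u)]du/u=\frac12+\ln2$. A point mass $E-g\Gamma\ge0$ at $s=1$, together with $\Gamma\,ds/s$ for $s>1$, gives the logarithmic interaction
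\begin{equation}
\label{log}
G({\bf r})=E+\Gamma\ln|{\bf r}|\qquad({\bf r}\ne0),
\end{equation}
with $A=1$ and $B=g\Gamma$. Finally, let $K$ be smooth and radial and put $\gamma=\int_0^\infty[1-K(u)]du/u^2$. Then $\nu=ds/\gamma\xi$ gives the confining string $G=|{\bf r}|/\xi$, with $A=\gamma$ and $B=0$ for every $\xi$.

The two-body quantity that we need is
\begin{equation}
\label{tau}
\tau(\rho)=\frac{\chi(\rho)}{k},\qquad
\chi(\rho)=\sum_{|{\bf r}|\le\rho}e^{-G({\bf r})},
\end{equation}
where ${\bf r}$ runs over lattice vectors. It is the mean lifetime of a single newborn pair whose separation hops in the potential $G$ within the disk $|{\bf r}|\le\rho$. To see this, append an empty state from which the pair is reborn at unit rate. Detailed balance gives the separation ${\bf r}$ the weight $e^{-G({\bf r})}/k$ relative to the empty state. The sum of these weights is the mean lifetime divided by the unit mean waiting time.

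Our main result is that for every interaction (\ref{class}), all $c,h,k>0$, all $L$ and all $1\le N\le M$,
\begin{equation}
\label{main}
D(N)\asymp\frac{N}{\tau(\ell)},\qquad \ell=\sqrt{M/N}.
\end{equation}
In particular, $D(N)/N$ lies between positive constants independent of $N$ and $L$ if and only if $\tau(\infty)$ is finite. Table~\ref{laws} lists the laws obtained by evaluating (\ref{tau}) for the examples.

In two regimes we also obtain the coefficient. If $\tau(\infty)$ is finite, or if $G$ is given by (\ref{log}) with $\Gamma=2$, then
\begin{equation}
\label{sharp}
D(N)\sim N/\tau(\ell)\quad\text{as }\ell\to\infty,\text{ uniformly in }N.
\end{equation}
For (\ref{log}) with $0<\Gamma<2$, taking $L\to\infty$ and then $N\to\infty$,
\begin{equation}
\label{power}
D(N)\sim k\,e^{E-f_\Gamma-\Gamma/2}\,M\,(N/M)^{2-\Gamma/2},
\end{equation}
where $f_\Gamma$ is the free-energy constant defined in (\ref{GP}) below.

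\begin{table}
\caption{\label{laws}Rate laws given by (\ref{main}), up to constant factors. The first row is exact. The factors depend on $E$ and $\Gamma$ in the logarithmic rows. They are independent of $E$ and $\xi$ in the last two rows.}
\begin{ruledtabular}
\begin{tabular}{lc}
$G({\bf r})$ for ${\bf r}\ne0$ & $D(N)/k$\\
\hline
$0$ & $N^2/M$\\
$E+\Gamma\ln|{\bf r}|$, $\Gamma<2$ & $M(N/M)^{2-\Gamma/2}$\\
$E+\Gamma\ln|{\bf r}|$, $\Gamma=2$ & $N/[1+\ln(M/N)]$\\
$E+\Gamma\ln|{\bf r}|$, $\Gamma>2$ & $N$\\
$E$ & $N^2/(N+e^{-E}M)$\\
$|{\bf r}|/\xi$, $\xi\ge1$ & $N/\xi^2+N^2/M$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The sum $\chi$ is the pair integral of Bjerrum's theory of ion association \cite{Bjerrum}. For logarithmic charges in the continuum, the equilibrium free energy was found in Refs.~\onlinecite{GunPan,LSZ} for $\Gamma<2$. Boursier and Serfaty \cite{BS} found it for $\Gamma\ge2$ and small cores, and proved that the charges then bind into dipoles. The exponent in (\ref{power}) corresponds to the known scaling of density with fugacity \cite{Samaj}. What we add is the law for the rates, and a bound that holds for all the interactions (\ref{class}) at all densities up to one pair per site. Of the results just cited we use only (\ref{GP}), and only for (\ref{power}).

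We begin the derivation with the stationary state. Let $n^\pm_{\bf x}$ be the occupation numbers. Adding a pair on one site leaves $U$ unchanged, so the weight
\begin{equation}
\label{weight}
\pi(n)\propto (c/k)^Ne^{-U}\Big/\prod_{\bf x}n^+_{\bf x}!\,n^-_{\bf x}!
\end{equation}
satisfies detailed balance for both hops and reactions. Let $Q_N$ be the sum of $e^{-U}$ over all positions of $2N$ labeled defects, with $Q_0=1$. There are $N^2$ opposite pairs, and a given one shares a site with probability $MQ_{N-1}/Q_N$. Hence
\begin{equation}
\label{exact}
D(N)=kMN^2/y_N,\qquad y_N=Q_N/Q_{N-1}.
\end{equation}
By neutrality and (\ref{scales}),
\begin{equation}
\label{Us}
U=\int U_s\,\nu(ds),\quad
U_s=\tfrac12\sum_{i,j}q_iq_jK\Big(\frac{{\bf x}_i-{\bf x}_j}{s}\Big)\ge0 .
\end{equation}
Thus $Q_N\le M^{2N}$, and (\ref{weight}) can be normalized. Positivity also implies that there is a centered Gaussian field $\theta$ with $\langle(\theta_{\bf x}-\theta_{\bf y})^2\rangle=2G({\bf x}-{\bf y})$. As in the sine-Gordon transformation \cite{Frohlich}, $Q_N=\langle|\sum_{\bf x}e^{i\theta_{\bf x}}|^{2N}\rangle$. The Cauchy-Schwarz inequality then gives $Q_N^2\le Q_{N-1}Q_{N+1}$, so $y_N$ is nondecreasing. This shows that $D(N)/N^2$ never increases. It also lets us pass from free energies to rates:
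\begin{subequations}
\begin{gather}
Q_N^{1/N}\le y_N\le(Q_{2N}/Q_N)^{1/N},\label{coarse}\\
\Big(\frac{Q_N}{Q_{N-n}}\Big)^{1/n}\le y_N\le\Big(\frac{Q_{N+n-1}}{Q_{N-1}}\Big)^{1/n},\label{fine}
\end{gather}
\end{subequations}
for $1\le n\le N$.

We next compare $\chi$ with $\psi(\rho)=\sum_{|{\bf r}|\le\rho}w(|{\bf r}|)$, where $w=e^{-V}$. Since $G({\bf r})\ge V(|{\bf r}|)$, we have $\chi\le\psi$. Conversely, for $t\ge1$, round each component of ${\bf r}/At$ toward zero to obtain a lattice vector ${\bf r}'$. Each ${\bf r}'$ arises at most $(3At)^2$ times, and (\ref{regular}) gives $G({\bf r}')\le V(|{\bf r}|)+B$. Therefore
\begin{equation}
\label{double}
\chi(t\rho)\le\psi(t\rho)\lesssim t^2\chi(\rho).
\end{equation}

For a lower bound on $Q_N$, choose $J\ge N$ disjoint square cells of side $m$. Keep only configurations in which $N$ of the cells hold one opposite pair each. The sum of $e^{-G}$ over the positions of a pair within a cell is at least $(1-\delta)^2m^2\chi(\delta m)$, for any $0<\delta<1$. Now average over the product of these single-pair weights. Exchanging the two charges in a cell preserves the product and reverses their interaction with all other cells, so the energy between cells has mean zero. (This use of charge reversal goes back to Griffiths \cite{Griffiths}.) Jensen's inequality gives
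\begin{equation}
\label{lower}
Q_N\ge \frac{N!\,J!}{(J-N)!}\,\big[(1-\delta)^2m^2\chi(\delta m)\big]^N .
\end{equation}
We take $J=N$, $\delta=\frac12$ and $m=\lfloor L/\lceil\sqrt N\rceil\rfloor\ge\ell/4$. With (\ref{double}) and $N!\ge(N/e)^N$ we obtain
\begin{equation}
\label{low}
Q_N^{1/N}\gtrsim NM\chi(\ell).
\end{equation}

For an upper bound, fix $R\ge1$ and drop the scales $s>R$ from (\ref{Us}). This can only lower the energy, and we use what remains to define the energy of charged configurations as well. Link two defects if their distance is at most $R$, and call the connected components clusters. Different clusters no longer interact. Let $W_n$ be $z^n/n!$ times the Boltzmann factor of a cluster of $n$ labeled defects, summed over positions and signs, where $z>0$ is arbitrary. Ignoring the requirement that clusters stay apart, we have
\begin{equation}
\label{grand}
\sum_{j\ge0}\frac{z^{2j}Q_j}{(j!)^2}\le\exp\sum_{n\ge1}W_n .
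\end{equation}

In a cluster with $n\ge2$, let $r_i\le R$ be the distance from defect $i$ to its nearest neighbor. At scales $s\le r_i$ this defect interacts with no other and contributes exactly $\frac12$ to $U_s$. The remaining defects contribute a nonnegative amount. The energy of the cluster is thus at least $\frac12\sum_iV(r_i)$. This is an inequality of Onsager's type \cite{Onsager}, as used for logarithmic interactions in Refs.~\onlinecite{GunPan,JSW}.

A minimal spanning tree of the cluster has no edge longer than $R$, and it joins each defect to one of its nearest neighbors. Assign each defect to such an edge. An edge with vector ${\bf r}$ that receives $p=0$, 1 or 2 defects carries the factor $w(|{\bf r}|)^{p/2}$, and by the Cauchy-Schwarz inequality
\begin{equation}
\label{edge}
\sum_{|{\bf r}|\le R}w(|{\bf r}|)^{p/2}\le\psi(R)^{p/2}(9R^2)^{1-p/2}.
\end{equation}
The values of $p$ on the $n-1$ edges add up to $n$. The product of the bounds (\ref{edge}) is therefore $\psi(R)^{n/2}(9R^2)^{n/2-1}$, whatever the tree. There are $M$ positions for one defect, $2^n$ choices of signs, $n^{n-2}\le e^nn!$ trees, and at most $3^{n-1}$ choices of the $p$. Using (\ref{double}), we find
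\begin{equation}
\label{Wn}
W_n\le\frac{M}{R^2}\Big[\kappa zR\sqrt{\chi(R)}\Big]^n ,
\end{equation}
where $\kappa$ depends only on $A$ and $B$. This also holds for $n=1$, because $W_1=2zMw(R)^{1/2}$ and $R^2w(R)\le2\psi(R)$.

Now set $R=\ell$ and choose $z$ so that the bracket in (\ref{Wn}) equals $\frac12$. Then $\sum W_n\le N$, and the term $j=2N$ of (\ref{grand}) gives
\begin{equation}
\label{up}
Q_{2N}^{1/2N}\lesssim N^2\ell^2\chi(\ell)=NM\chi(\ell).
\end{equation}
Inserting (\ref{low}) and (\ref{up}) into (\ref{coarse}) yields $y_N\asymp NM\chi(\ell)$. By (\ref{exact}), this proves (\ref{main}).

The same estimates give (\ref{sharp}) when the cells and clusters are made small compared with $\ell$. Let $G_R$ be the part of (\ref{scales}) with $s\le R$, and put $\chi_R=\sum_{|{\bf r}|\le R}e^{-G_R({\bf r})}$, which lies between $\chi(R)$ and $\psi(R)$. In both cases covered by (\ref{sharp}), as $R\to\infty$ at fixed $\delta>0$,
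\begin{equation}
\label{slow}
\chi(\delta R)\sim\chi(R)\sim\chi_R,\qquad R^2w(R)/\chi(R)\to0 .
\end{equation}
Indeed, if $\chi(\infty)$ is finite, then $w$ is summable by (\ref{double}). Since $w$ is monotone, $R^2w(R)\to0$, and $\chi_R\to\chi(\infty)$ by dominated convergence. For $\Gamma=2$, we have $\chi(R)\sim2\pi e^{-E}\ln R$, while $R^2w(R)$ is constant. Moreover $G-G_R\le8|{\bf r}|/\pi R$ for $|{\bf r}|\le R$, so that $\chi_R-\chi(R)$ stays bounded.

Fix a small $\delta$, and take $R=\delta\ell$ and $z^{-2}=\ell^2\chi_R$. The neutral two-defect clusters then have total weight at most $z^2M\chi_R=N$. Single defects have weight $(2N/\delta)[R^2w(R)/\chi_R]^{1/2}$. Pairs of like charges have energy at least $V(R)$, and hence weight at most $9NR^2w(R)/\chi_R$. By (\ref{Wn}), clusters with $n\ge3$ have total weight at most $2\kappa^3\delta N$ once $\kappa\delta\le\frac12$. All clusters other than neutral pairs thus have weight $W'\le[2\kappa^3\delta+o(1)]N$, where $o(1)$ vanishes as $\ell\to\infty$, uniformly in $N$.

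When the total number of defects is $2N$, these other clusters fix the number $j$ of neutral pairs. Since $N^j/j!\le N^N/N!$ for every $j$, the term $z^{2N}Q_N/(N!)^2$ is at most $e^{W'}N^N/N!$. In other words,
\begin{equation}
Q_N\le N!\,(M\chi_R)^Ne^{W'} .
\end{equation}
In (\ref{lower}) we take $m=\lfloor\delta\ell\rfloor$ and $J=\lfloor L/m\rfloor^2$. Then $J-N\ge(1-2\delta)M/m^2$, so
\begin{equation}
Q_N\ge N!\,\big[(1-2\delta)(1-\delta)^2M\chi(\delta m)\big]^N .
\end{equation}
Since $\delta$ is arbitrary, (\ref{slow}) shows that $Q_N=N!\,[M\chi(\ell)]^Ne^{N o(1)}$.

Apply this to (\ref{fine}) with $n=\lceil\eta N\rceil$ and $0<\eta<\frac12$. Each index that appears is either zero or lies between $N/3$ and $2N$, so by (\ref{slow}) the same $\chi(\ell)$ serves for all of them. The ratio $y_N/[NM\chi(\ell)]$ then lies between $(1-\eta)e^{o(1)}$ and $(1+\eta)e^{o(1)}$. Letting $\eta\to0$ proves (\ref{sharp}).

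For the logarithmic interaction with $\Gamma<2$, put ${\bf u}_i={\bf x}_i/L$. When the sites are distinct, $e^{-U}$ equals $e^{-NE}L^{-N\Gamma}\prod_{i<j}|{\bf u}_i-{\bf u}_j|^{\Gamma q_iq_j}$. Let $Z_N$ be the integral of this last product over all ${\bf u}_i$ in the unit square. At fixed $N$,
\begin{equation}
\label{cont}
Q_N\sim e^{-NE}L^{N(4-\Gamma)}Z_N\qquad(L\to\infty).
\end{equation}
Configurations with all distances at least $\varepsilon L$ give an ordinary Riemann sum. For the others we use the tree bound with $R=2L$, assigning both ends of a shortest edge to that edge. They contribute at most a constant times $M\psi(\varepsilon L)[L^2\psi(2L)]^{N-1}$. This is of order $L^{N(4-\Gamma)}(\varepsilon^{2-\Gamma}+L^{\Gamma-2})$, and (\ref{cont}) follows as $\varepsilon\to0$.

Gunson and Panta \cite{GunPan} (see Proposition 1.1 of Ref.~\onlinecite{LSZ}) proved that for $\Gamma<2$ there is a constant $f_\Gamma$ such that
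\begin{equation}
\label{GP}
\ln Z_N=\tfrac12\Gamma N\ln N+f_\Gamma N+o(N).
\end{equation}
By (\ref{cont}), the inequalities (\ref{fine}) hold with $Z$ in place of $Q$. Taking $n=\lceil\eta N\rceil$, then $N\to\infty$ and $\eta\to0$, we find $Z_N/Z_{N-1}\sim e^{f_\Gamma+\Gamma/2}N^{\Gamma/2}$. With (\ref{exact}) and (\ref{cont}), this is (\ref{power}).

We now return to hexaroll chaos. Write $S_1$ and $S_3$ for the SMCs of the two oblique modes, and $P_\pm$ for the two types of PHD. The reactions identified in Ref.~\onlinecite{Brunner} are
\begin{subequations}
\begin{align}
S_1+S_3&\leftrightarrow P_++P_-,\label{convert}\\
S_1\leftrightarrow0,&\qquad S_3\leftrightarrow0 .
\end{align}
\end{subequations}
Let the PHDs be the charges of our model, and let the SMCs be neutral and hop freely. Each type of SMC is born at rate $c_s$ per site and decays at rate $1/\tau_s$. Reaction (\ref{convert}) acts within a site, with rate constants $k'$ to the right and $k$ to the left, and replaces direct pair creation. Multiply (\ref{weight}), with $c=k'(c_s\tau_s)^2$, by independent Poisson weights of mean $c_s\tau_s$ for each type of SMC on each site. The product satisfies detailed balance for every move, as is familiar from well-mixed networks \cite{ACK}. The SMC and PHD numbers are therefore independent, and the self-annihilation rate of SMCs is exactly linear. The PHD rate obeys (\ref{main}). The quadratic law used for PHDs in Ref.~\onlinecite{Brunner} is the case $G=0$.

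The same case shows that self-annihilation does not imply a linear law. For $G=0$, Eq.~(\ref{exact}) gives $D=kN^2/M$ for all $h$, $c$ and $k$. Balancing creation and destruction shows that $\bar n=\langle N\rangle/M\le\sqrt{c/k}$. A newborn pair annihilates on its birth site unless one of its members hops first, or another defect is already there or arrives in time. The probability of these exceptions is at most $8h/k+2\bar n+(8h\bar n+c)/k$. For small $h/k$ and $c/k$, nearly every defect thus dies with its birth partner, and yet the law is exactly quadratic. The rare pairs that escape dominate the mean lifetime in (\ref{main}).

The proposed splitting of a mixed law can be tested without any model for the chaos. Let $N=N_b+N_s$. The background $N_b$ is any stationary process with unit steps and a finite mean event rate, and need not be Markovian or reversible. Independently, short-lived pairs are born at a Poisson rate $C_s$ and have independent lifetimes with any distribution of mean $\tau_s$. Their number $N_s$ then has a Poisson distribution $p_s$ of mean $\mu=C_s\tau_s$.

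By stationarity, steps of $N_s$ from $j$ to $j-1$ are as frequent as the reverse steps, whose frequency is $C_sp_s(j-1)$. Multiplying by the distribution $p_b(N-j)$ of the background and summing over $j$ gives the first of the relations
\begin{equation}
\label{split}
\frac{D_s(N)}{C_s}=\frac{\mathcal P(N-1)}{\mathcal P(N)}=\frac{D_b(N)}{C_b}.
\end{equation}
Here $\mathcal P$ is the distribution of $N$, and $D_s$ and $D_b$ are the destruction rates of the two populations at given total $N$. The second relation follows in the same way if the background is created at a rate $C_b>0$ independent of $N_b$. The two populations therefore have the \emph{same} dependence on $N$. Furthermore, $\mu p_s(j-1)=jp_s(j)$ implies $\mu\mathcal P(N-1)\le N\mathcal P(N)$, so that
\begin{equation}
\label{nogo}
D(N)\le(1+C_b/C_s)\,N/\tau_s .
\end{equation}
Such a mixture cannot obey $D=aN+bN^2$ with $b>0$ for all $N$. Where that form fits over a limited range, (\ref{split}) shows that its two terms do not count the two kinds of event.

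For a squared Poisson background, $p_b(j)\propto\lambda^j/(j!)^2$, the convolution is $\mathcal P(N)\propto\mu^N\mathcal L_N(-x)/N!$, where $\mathcal L_N$ is a Laguerre polynomial and $x=\lambda/\mu$. Hence
\begin{equation}
D(N)=(C_s+C_b)\,\frac N\mu\,\frac{\mathcal L_{N-1}(-x)}{\mathcal L_N(-x)} .
\end{equation}
The ratio of polynomials behaves as $N/x$ for $x\to\infty$. It equals $1-\langle N_b\rangle/N$, with the average taken at given $N$, and $\langle N_b^2\rangle=x\langle N_s\rangle\le xN$, so it tends to one for $N\gg x$. The law is thus quadratic at small $N$ and linear at large $N$, as in the fifth row of Table~\ref{laws}. The mixed law has the opposite order. It appears in the last row, for a single population of loosely confined pairs that begin to overlap when $\ell\approx\xi$.

Our model is reversible, whereas defect turbulence is driven, so we note three changes that preserve (\ref{exact}). First, $c$ may depend on $N$, as a simple description of induced nucleation \cite{YR}. This only replaces $c^N$ in (\ref{weight}) by $\prod_{j<N}c(j)$, provided the weight remains normalizable.

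Second, the reactions may run in one-way cycles. Let the positive defect be born at ${\bf x}$ and the negative one at ${\bf y}\ne{\bf x}$ at rate $c\phi_{\bf x}({\bf y})$, where $\phi_{\bf x}$ is any probability distribution. For every opposite pair at such positions, let the negative defect also jump to ${\bf x}$ at rate $k\phi_{\bf x}({\bf y})e^{U-U'}$, where $U'$ is the energy without the pair. Starting from a state $n$, the cycle of birth, jump and annihilation carries the same flux $c\phi_{\bf x}({\bf y})\pi(n)$ at each step. The weight (\ref{weight}) is still stationary, although annihilation now has no reverse.

Third, (\ref{exact}) holds in the limit $h\to\infty$, at fixed $L$ and $N$, for an arbitrary Markovian creation rule with a stationary state in which $\mathcal P(N)>0$. The total flux into the finite set of states with $N$ pairs equals the flux out, which is at most a constant times $\mathcal P(N)$. The conditional distribution on this set therefore solves the hopping master equation up to $O(1/h)$, and converges to its unique solution, the Boltzmann distribution.

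The rates determine the distribution of the defect number. For constant $c$,
\begin{equation}
\frac{\mathcal P(N)}{\mathcal P(0)}=\prod_{j=1}^N\frac{C}{D(j)}=\frac{(c/k)^NQ_N}{(N!)^2}.
\end{equation}
For $G=0$ this is the squared Poisson law. If $\tau(\infty)$ is finite and $L\to\infty$ at fixed $C$, then (\ref{sharp}) gives Poisson weights with mean $C\tau(\infty)$. For the logarithmic interaction with $\Gamma<2$, let $L\to\infty$ at fixed $\Lambda=(c/k)L^{4-\Gamma}e^{f_\Gamma+\Gamma/2-E}$. Then (\ref{cont}) and (\ref{GP}) give
\begin{equation}
\frac{\mathcal P(N)}{\mathcal P(0)}=\frac{\Lambda^N}{(N!)^{2-\Gamma/2}}\,e^{o(N)},
\end{equation}
which interpolates between the two.

In summary, the destruction rate in this model measures the mean lifetime of a pair on the scale of the defect spacing. A complex is short-lived, in the sense needed for a linear law, when that mean stays bounded, and it is not enough that most pairs self-annihilate. We have not derived the model from the convection equations, we have treated a closed system, and we have not proved (\ref{main}) for general irreversible kinetics. The relations (\ref{split}) and (\ref{nogo}) need no reversibility, but they do assume independent populations. Both kinds of result can be tested by tracking defects. One can compare the $N$ dependence of self-annihilation with that of the other destruction events, and compare $N/D(N)$ with the lifetime obtained from the pair interaction. Such tests would show whether the mixed laws of Refs.~\onlinecite{YR,Wang} reflect confinement, a fractional order, or a mechanism outside this model.

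\end{document}
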